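\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{main}}

\title[The systole of random 3-manifolds without Dehn filling]{The systole of random hyperbolic 3-manifolds without Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Roig-Sanchis's formula for the limit of the expected systole of a random gluing of truncated tetrahedra. We construct the hyperbolic metric directly, by an intermediate value argument on the edge lengths, and read the short geodesics off this construction. No Dehn filling theorem and no earlier result on this model is needed.
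\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a compact hyperbolic manifold $M$ is the least length of a closed geodesic in $M$. One way to understand its typical size is to choose $M$ at random. For surfaces, the limit of the expected systole was found by Petri \cite{Petri} in the Brooks--Makover model, and by Mirzakhani and Petri \cite{MP} in the Weil--Petersson model.

In dimension three, Petri and Raimbault \cite{PR} studied a manifold $M_n$ glued at random from $n$ truncated tetrahedra. They showed that, with probability tending to one, it is hyperbolic with totally geodesic boundary, and they asked for the limit of $\E[\sys(M_n)]$. Roig-Sanchis found the answer \cite[Theorem 1.1]{RS}. The purpose of this article is to give a simpler proof of her theorem.

The statement involves classes $[w]$ of words in nine matrices of $\mathrm{PSL}(2,\mathbb{Z}[\I])$, defined in Section \ref{words}. We write $l_1<l_2<\cdots$ for their positive translation lengths, $l_0=0$, and $\W_t$ for the set of classes with translation length in $(0,t]$.

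\begin{theorem}[Roig-Sanchis]\label{main}
Let $\lambda_{[w]}=\dfrac{|[w]|}{2|w|3^{|w|}}$. Then
\[
\lim_{n\to\infty}\E[\sys(M_n)]=\sum_{i=1}^{\infty}\bigg(\prod_{[w]\in\W_{l_{i-1}}}e^{-\lambda_{[w]}}\bigg)\bigg(1-\prod_{[w]\in\W_{l_i}\setminus\W_{l_{i-1}}}e^{-\lambda_{[w]}}\bigg)\,l_i<\infty .
\]
\end{theorem}

The minus signs in the exponents are missing from the formula displayed in \cite{RS}. This is a misprint: there too, each exponential stands for the probability that a Poisson variable of mean $\lambda_{[w]}$ vanishes.

\subsection{Structure of the proof}

The proof in \cite{RS} first treats a cusped manifold $Y_n$ made of ideal octahedra, using the prime geodesic theorem and an adaptation of the girth estimates of McKay, Wormald and Wysocka \cite{MWW}. It then follows the geodesics through the Dehn filling that turns $Y_n$ into $M_n$. This second step distinguishes three sizes of cusps, and rests on Andreev's theorem, on the bilipschitz estimates of Futer, Purcell and Schleimer \cite{FPS}, and on the arguments of \cite{RS0}.

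We work in $M_n$ throughout. The starting point is that the ideal octahedron is a hyperbolic truncated tetrahedron whose six edges have length zero. The proof has three steps.

First, with high probability each tetrahedron has at most one edge of low valence. In this case the Poincar\'e--Miranda theorem gives edge lengths for which all angle sums equal $2\pi$, and an edge of valence $d$ receives length $O(1/d)$. So the tetrahedra without an edge of low valence are nearly octahedra.

Second, a packing argument shows that a geodesic of bounded length is homotopic to a closed path of bounded length in the dual graph. The limit law of the systole then follows from the continuity of a finite product of matrices.

Third, we bound the tail of the systole with a special family of cycles, the zigzags. A nesting of discs shows that they are essential, and Chebyshev's inequality shows that they exist.

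Besides textbook hyperbolic geometry, we quote two classical results: the Poisson law for short cycles in a random regular graph (Theorem \ref{poisson}) and the Poincar\'e--Miranda theorem (Theorem \ref{miranda}). In particular, the hyperbolicity of $M_n$ is proved along the way.

\subsection{Organization}

Section \ref{cycles} describes the model and contains all the counting. Section \ref{metric} constructs the metric. Section \ref{systole} compares geodesics with cycles and ends with the proof of Theorem \ref{main}. We do not revisit the numerical evaluation of the series carried out in \cite{RS}.

\subsection{Notes and references}

Several ideas come from the earlier work on this model, although we prove what we use. The octahedral model and the isolation of edges of low valence are from \cite{PR}. The coding by words, their Poisson statistics and the use of nested half-spaces to bound translation lengths are from \cite{RS0}, following the case of surfaces \cite{Petri}. From \cite{RS} we take the use of tangle-freeness, and the use of the boundary surface to bound the systole on an exceptional event.

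Solving the angle equations inside a box of edge lengths is also a known idea. Feng, Ge and Hua \cite{FGH} used it, together with a combinatorial Ricci flow, for triangulations with all valences at least $10$, and Zhao \cite{Zhao} lowered this to $9$. Uemura \cite{Uemura} states it as a sign condition on the faces of a box, and allows valences down to $6$ under local hypotheses. Those criteria do not cover $M_n$, which has edges of valence $3$, $4$ and $5$ with probability bounded away from zero. For background on hyperbolic truncated tetrahedra, see \cite[Section 4]{LY}.

\section{The model: cycles and words}\label{cycles}

\subsection{The random gluing}

Take $n$ oriented truncated tetrahedra. By a \emph{face} of one of them we mean one of its four hexagons, and by an \emph{edge} one of the six segments where two hexagons meet. Choose a uniform perfect matching of the $4n$ faces. For each pair, choose independently and uniformly one of the three orientation-reversing gluings, called its \emph{twist}. The result is a compact oriented 3-manifold with boundary. The \emph{valence} $d_e$ of an edge $e$ of this manifold is the number of edges of tetrahedra identified to $e$.

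The dual graph $G_n$ has a vertex for each tetrahedron and an \emph{arc} for each pair of faces. We write $\PP_0$ for the law of the gluing, and $\PP$ for this law conditioned on $G_n$ being simple. The manifold with law $\PP$ is $M_n$. If it has a hyperbolic metric with totally geodesic boundary, this metric is unique up to isometry by Mostow rigidity. If it has none, we put $\sys(M_n)=0$, as in \cite{RS}.

\begin{theorem}[Bollob\'as \cite{Bol}]\label{poisson}
Let $X_k$ be the number of cycles of length $k$ in $G_n$. Under $\PP_0$, for each fixed $K$, the variables $X_1,\dots,X_K$ converge jointly in distribution to independent Poisson variables of means $3^k/(2k)$.
\end{theorem}

Hence $\PP_0[G_n\text{ is simple}]\to e^{-15/4}$, so that $\PP[A]=O(\PP_0[A])$ uniformly over all events $A$. Moreover, $X_3,\dots,X_K$ have the same joint limit under $\PP$.

\subsection{Cycles and words}\label{words}

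A \emph{circuit} is a closed walk in $G_n$ that never backtracks, even at its starting point. A \emph{cycle} is a circuit with no repeated vertex. At each visit to a tetrahedron, a circuit enters and leaves by two different faces. Their common edge is the \emph{pivot} of the visit. The circuit \emph{switches} at a face if the gluing of that face does not identify the pivots on its two sides. A \emph{zigzag} is a cycle that switches at every face it crosses.

Going once around an edge $e$ gives a circuit of length $d_e$ with no switch, the \emph{link} of $e$. Since the dual graph of $M_n$ is simple, all its valences are at least $3$. Conversely, a cycle with no switch is a link, and so is null-homotopic in $M_n$.

Collapsing the six edges of a truncated tetrahedron to points gives an octahedron, in which pivots become vertices. Let $O\subset\HH^3$ be the regular ideal octahedron with vertices $0,1,\I,1+\I,\frac{1+\I}{2},\infty$. Its four faces that come from hexagons are
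\[
F=(0,\I,\infty),\qquad (1,1+\I,\infty),\qquad (0,1,\tfrac{1+\I}{2}),\qquad(\I,1+\I,\tfrac{1+\I}{2}).
\]
Consider the isometries
\[
S=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
R=\begin{pmatrix}-1&\I\\ \I-1&\I\end{pmatrix},\quad
L=\begin{pmatrix}\I&\I\\ \I+1&1\end{pmatrix},\quad
\theta=\begin{pmatrix}0&\I\\ \I&1\end{pmatrix}.
\]
The rotation $\theta$ preserves $O$ and $F$, and permutes the other three faces cyclically. The maps $S,R,L$ send $F$ to these three faces, and send $O$ to the far side of them. A \emph{word} $w$ is a string of $|w|\geq3$ of the nine letters $S\theta^j,R\theta^j,L\theta^j$, $j=0,1,2$. We also write $w$ for the product of its letters, and $l(w)=2\,\mathrm{Re}\cosh^{-1}(\tr(w)/2)$ for its translation length.

Let $c$ be a cycle of length $k\geq 3$, and replace its tetrahedra by octahedra. Choose a starting point and a direction. For each octahedron, choose one of the three orientation-preserving identifications with $O$ that send the entry face to $F$. Each step is then given by one letter, and the holonomy around $c$ is a word $w$ of length $k$. The words obtained by varying the choices form the class $[w]$, whose cardinality is $|[w]|$. Their products agree up to conjugation and inversion, so we may put $l(c)=l(w)$. With the definition of \cite{RS},
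\[
\W_t=\{[w]: |\tr w|>2,\ l(w)\leq t\},\qquad\text{and we set}\qquad \Lambda(t)=\sum_{[w]\in\W_t}\lambda_{[w]}.
\]
We say that a word switches if a cycle described by it does.

\begin{lemma}\label{wordlemma}
If $w$ has no switch, then $\tr w=\pm2$ and $l(w)=0$. Otherwise, $|\tr w|>2$ and $l(w)\geq\frac12\log(1+|w|)$.
\end{lemma}

\begin{proof}
Let $k=|w|$. Develop the periodic string $\cdots www\cdots$ into a chain of octahedra $(O_j)_{j\in\mathbb Z}$ with $wO_j=O_{j+k}$. Let $P_j$ be the plane of the entry face of $O_j$, and $D_j$ the closed disc at infinity that it bounds on the side of $O_j$. If we move $O_j$ to $O$ with entry face $F$, then $D_j=\{\mathrm{Re}\,z\geq0\}\cup\{\infty\}$. The next disc $D_{j+1}$ is either $D_j+1$, or a disc of radius $\frac12$ centred at $\frac12$ or $\frac12+\I$. So the discs are nested and the planes are pairwise disjoint.

Suppose that $O_j,\dots,O_{j+r-1}$ have the same pivot, and use $\theta$ to put it at $\infty$. These octahedra are then $O,O+1,\dots,O+r-1$. If there is no switch at all, this shows that $w$ is conjugate to $S^k$. If the chain switches on entering $O_{j+r}$, then $D_{j+r+1}$ has radius $\frac12$ and its centre has real part $r+\frac12$. Therefore
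\begin{equation}\label{nest}
D_{j+r+1}\subset\intr D_j,\qquad \cosh d(P_j,P_{j+r+1})=2r+1.
\end{equation}
In this case a power of $w$ maps each disc into its interior. So $w$ is loxodromic, its axis crosses all the planes in order, and the part of the axis between $P_j$ and $P_{j+k}$ has length $l(w)$.

Since $k\geq3$, the case $r=1$ of \eqref{nest} gives $\cosh l(w)>3$. Hence $|\tr w|\geq2\sinh(l(w)/2)>2$. Finally, the switches cut a period into runs of lengths $r_1,\dots,r_s$ with sum $k$. Apply \eqref{nest} to each run. The corresponding segments of the axis cover a period at most twice, so
\[
2l(w)\geq\sum_{q=1}^s\cosh^{-1}(2r_q+1)\geq\sum_{q=1}^s\log(1+r_q)\geq\log(1+k).\qedhere
\]
\end{proof}

Thus $\W_t=\{[w]:0<l(w)\leq t\}$, and this set is finite. The positive translation lengths form a sequence $l_1<l_2<\cdots$ tending to infinity.

\subsection{Counting short cycles}

Put $m=\lfloor\sqrt{\log n}\rfloor$, so that $m\to\infty$ and $m^{O(m)}=n^{o(1)}$. A \emph{tangle} is a set of $v\leq2m$ vertices of $G_n$ that spans more than $v$ arcs. Let $E_n$ be the event that there is no tangle.

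\begin{lemma}\label{sparse}
On $E_n$, the following hold.
\begin{enumerate}
\item[(a)] Every circuit of length at most $m$ is a power of a cycle.
\item[(b)] In each tetrahedron, at most one of the six edges has valence at most $m$.
\item[(c)] If a cycle of length at most $m$ has a switch, then all edges of its tetrahedra have valence greater than $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two circuits of length at most $m$, possibly equal, through a common vertex. Their union is connected, has all degrees at least $2$, and has no more arcs than vertices. It is therefore a cycle, around which both circuits run. This gives (a). It also shows that all their visits to a given tetrahedron have the same pivot, and that they switch at the same faces. Apply this to two links for (b), and to the cycle and a link for (c).
\end{proof}

\begin{lemma}\label{count}
As $n\to\infty$:
\begin{enumerate}
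\item[(a)] $\PP[E_n^c]\leq n^{-1+o(1)}$;
\item[(b)] $\PP[\text{no cycle $c$ has }0<l(c)\leq t]\to e^{-\Lambda(t)}$ for each $t>0$;
\item[(c)] $\PP[\text{there is no zigzag of length }k]=O(k2^{-k})$, uniformly for $3\leq k\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (a) and (c) under $\PP_0$. The matching contains $j=O(m)$ given disjoint pairs of faces with probability
\begin{equation}\label{pairs}
\frac1{(4n-1)(4n-3)\cdots(4n-2j+1)}=(4n)^{-j}\big(1+O(m^2/n)\big).
\end{equation}

(a) Choosing $v$ vertices and $v+1$ pairs among their faces, we bound the expected number of tangles by
\begin{equation}\label{tangles}
\sum_{v\leq2m}n^v(4v)^{2v+2}n^{-v-1}=n^{-1+o(1)}.
\end{equation}

(b) Fix the matching and a cycle of length $k$ with a starting point and a direction. Choose the identifications with $O$ uniformly at random. They make the factors $S,R,L$ of the letters independent and uniform, and the twists then do the same for the powers of $\theta$. So the word is uniform, and $0<l(c)\leq t$ has probability
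\[
p_k=9^{-k}\,\#\{w:|w|=k,\ 0<l(w)\leq t\}.
\]
By Lemma \ref{wordlemma}, $p_k=0$ for $k>K=\lceil e^{2t}\rceil$. On $E_n$, for large $n$, the cycles of length at most $K$ are disjoint, so they involve independent twists. By (a) and Theorem \ref{poisson}, the probability in (b) is
\[
\E\bigg[\prod_{k=3}^K(1-p_k)^{X_k}\bigg]+o(1)\longrightarrow\exp\bigg(-\sum_{k=3}^K\frac{3^k}{2k}\,p_k\bigg)=e^{-\Lambda(t)}.
\]

(c) Let $Z$ count the zigzags of length $k$. The pairs of faces forming a cycle of length $k$ can be chosen in $n(n-1)\cdots(n-k+1)12^k/(2k)$ ways. At each pair, two of the three twists give a switch. By \eqref{pairs},
\[
\mu:=\E_0[Z]=\frac{2^k}{2k}\big(1+O(m^2/n)\big).
\]
In $\E_0[Z(Z-1)]$, the pairs of disjoint cycles contribute at most $\mu^2(1+O(m^2/n))$, again by \eqref{pairs}. If two distinct cycles meet, their vertices form a tangle. A tangle spans at most $4m$ arcs, so it contains at most $2^{8m}$ pairs of cycles. By \eqref{tangles}, such pairs contribute at most $n^{-1+o(1)}$. Hence $\mathrm{Var}_0(Z)\leq\mu+o(1)$, and Chebyshev's inequality gives $\PP_0[Z=0]=O(1/\mu)$.
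\end{proof}

\section{The hyperbolic metric}\label{metric}

\subsection{One tetrahedron}

We use the hyperboloid model $\HH^3\subset\R^{3,1}$. For $a=(a_{ij})\in[0,\infty)^6$, let $B=B(a)$ be the symmetric $4\times4$ matrix with diagonal entries $1$ and other entries $-\cosh a_{ij}$. Each principal $3\times3$ block has positive trace, and determinant $1-x^2-y^2-z^2-2xyz<0$ for some $x,y,z\geq1$. So these blocks have signature $(2,1)$.

Suppose that $\det B<0$. Then $B$ has signature $(3,1)$, so it is the Gram matrix of a basis $v_1,\dots,v_4$ of $\R^{3,1}$. We take the timelike vector $\sum v_i$ to point to the future, and put
\[
T(a)=\Big\{x=\sum t_iv_i\in\HH^3:\ t_i\geq0\text{ and }\langle x,v_i\rangle\leq0\text{ for all }i\Big\}.
\]
This is the usual hyperbolic truncated tetrahedron. In the projective model, the $v_i$ lie outside the ball, the segments between them meet the closed ball, and we cut the tetrahedron they span along the polar planes $v_i^\perp$. If all $a_{ij}>0$, then $T(a)$ is compact, its hexagons are right-angled and orthogonal to the adjacent triangles, and its edge $ij$ is the common perpendicular of $v_i^\perp$ and $v_j^\perp$, of length $a_{ij}$. If $a_{ij}=0$, this edge degenerates to an ideal point. In particular, $T(0)$ is the regular ideal octahedron.

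The dual basis consists of inward normals to the four faces. Its Gram matrix is $B^{-1}=(b^{pq})$, and $b^{pp}>0$ by Cramer's rule. For $\{i,j,p,q\}=\{1,2,3,4\}$, the dihedral angle $\alpha_{ij}$ at the edge $ij$ therefore satisfies
\begin{equation}\label{angles}
\cos\alpha_{ij}=\frac{-b^{pq}}{\sqrt{b^{pp}b^{qq}}},\qquad
\sin\alpha_{ij}=\frac{\sinh a_{ij}}{\sqrt{|\det B|\,b^{pp}b^{qq}}}.
\end{equation}
The second formula comes from Jacobi's identity $b^{pp}b^{qq}-(b^{pq})^2=(1-\cosh^2a_{ij})/\det B$. These formulas define continuous functions $\alpha_{ij}$, with values in $[0,\pi]$, on the whole set $\{a\in[0,\infty)^6:\det B<0\}$.

\begin{lemma}\label{shape}
There are $\delta\in(0,3)$ and $C_0>0$ such that, on the set
\[
Q=\{a\in[0,3]^6:\text{at most one coordinate exceeds }\delta\},
\]
we have $\det B<0$ and
\[
\alpha_{ij}\geq a_{ij}/C_0,\qquad \alpha_{ij}=0\ \text{ if }a_{ij}=0,\qquad \alpha_{ij}>2\pi/3\ \text{ if }a_{ij}=3.
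\]
\end{lemma}

\begin{proof}
Suppose first that all coordinates other than $a_{12}$ vanish, and let $x=\cosh a_{12}$. Then
\[
\det B=-8(1+x),\qquad b^{33}=b^{44}=\frac{x+1}8,\qquad b^{34}=\frac{x-3}8,\qquad\cos\alpha_{12}=\frac{3-x}{1+x}.
\]
As $\cosh3>7$, we get $\alpha_{12}>2\pi/3$ when $a_{12}=3$. By symmetry and continuity, the condition $\det B<0$ and the last assertion hold on $Q$ if $\delta$ is small.

The set $Q$ is compact, so \eqref{angles} gives $\alpha_{ij}\geq\sin\alpha_{ij}\geq a_{ij}/C_0$ for some $C_0$. On $Q\cap\{a_{ij}=0\}$ it gives $\alpha_{ij}\in\{0,\pi\}$. This set is star-shaped about $0$, where $\alpha_{ij}=0$, so $\alpha_{ij}$ vanishes on all of it.
\end{proof}

\subsection{The angle equations}

We use the following form of Brouwer's fixed point theorem.

\begin{theorem}[Poincar\'e--Miranda, see \cite{Kulpa}]\label{miranda}
Let $f:\prod_{e=1}^s[0,u_e]\to\R^s$ be continuous. Suppose that, for every $e$, we have $f_e(a)\leq0$ when $a_e=0$ and $f_e(a)\geq0$ when $a_e=u_e$. Then $f$ has a zero.
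\end{theorem}

\begin{prop}\label{geometric}
For $n$ large, on $E_n$, the manifold $M_n$ has a hyperbolic metric with totally geodesic boundary in which every tetrahedron is some $T(a)$ with $a\in Q$, and every edge $e$ has length $0<a_e\leq2\pi C_0/d_e$.
\end{prop}

\begin{proof}
Let the length $a_e$ of each edge range over $[0,u_e]$, where $u_e=\min(3,2\pi C_0/d_e)$. Once $2\pi C_0/m\leq\delta$, Lemma \ref{sparse}(b) shows that the six lengths of each tetrahedron lie in $Q$. Let $f_e$ be the sum of the $d_e$ dihedral angles at $e$, minus $2\pi$.

We apply Lemma \ref{shape}. If $a_e=0$, then $f_e=-2\pi$. If $a_e=2\pi C_0/d_e$, each angle at $e$ is at least $2\pi/d_e$. If $a_e=3$, each angle at $e$ exceeds $2\pi/3\geq2\pi/d_e$. Hence $f_e\geq0$ when $a_e=u_e$, and $f$ has a zero by Theorem \ref{miranda}.

At this zero all lengths are positive, since $a_e=0$ forces $f_e=-2\pi$. A right-angled hexagon is determined by three alternate sides, so the paired faces can be glued by isometries. The angle sums are $2\pi$, so the result is a hyperbolic manifold. Its boundary is totally geodesic because the triangles are orthogonal to the hexagons.
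\end{proof}

\section{The systole of $M_n$}\label{systole}

\subsection{Geodesics and cycles}

In this subsection $n$ is large, $E_n$ holds, and $M_n$ carries the metric of Proposition \ref{geometric}. All estimates are uniform in the gluing. For a cycle $c$, let $g_c$ be its holonomy in $M_n$ and $l_M(c)$ the translation length of $g_c$. Since $M_n$ is compact with geodesic boundary, either $g_c=1$, or $c$ is freely homotopic to a closed geodesic of length $l_M(c)$.

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(a)] For fixed $K$, every cycle $c$ of length at most $K$ that has a switch satisfies $l_M(c)=l(c)+o(1)$ as $n\to\infty$.
\item[(b)] There is a constant $C_1$ such that $\sys(M_n)\leq C_1k$ whenever there is a zigzag of length $k\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, all edges of the tetrahedra along the cycle have length at most $2\pi C_0/m=o(1)$, by Lemma \ref{sparse}(c) and Proposition \ref{geometric}.

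The map from bases to Gram matrices is a submersion, so we can choose the basis defining $T(a)$ continuously for $a$ near $0$. The isometry that glues a face of $T(a')$ to a face of $T(a)$ is the linear map that matches the three basis vectors of these faces and sends the outward unit normal of one to the inward unit normal of the other. For each of the finitely many gluing patterns, it tends to the corresponding gluing of octahedra as $a,a'\to0$. The holonomy $g_c$ is a product of such maps, one for each arc of $c$. Translation length is the logarithm of the spectral radius on $\R^{3,1}$, so it is continuous. This proves (a).

Now let $c$ be a zigzag of length $k\leq m$. The gluing maps stay in a compact set, so each moves a fixed base point by at most some $C_1$, and $l_M(c)\leq C_1k$. It remains to see that $g_c\neq1$. Develop the tetrahedra along $c$ periodically, and define discs $D_j$ as in Lemma \ref{wordlemma}. The inclusion $D_{j+2}\subset\intr D_j$ is an open condition on just two consecutive tetrahedra. It holds for octahedra, by \eqref{nest} with $r=1$. So it holds for every $j$ once $n$ is large, independently of $k$. Thus $g_c^2D_0=D_{2k}\neq D_0$.
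\end{proof}

In the other direction, we must rule out short geodesics that need many tetrahedra.

\begin{lemma}\label{bounded}
For each $t>0$ there is $N(t)$, independent of $n$, such that every closed geodesic of length at most $t$ is freely homotopic to a circuit of length at most $N(t)$.
\end{lemma}

\begin{proof}
Let $X\subset\HH^3$ be the universal cover of the component containing the geodesic. It is convex, it is tiled by lifted tetrahedra, and its complement is a union of disjoint open half-spaces. A half-space at distance $r$ from a point occupies a fraction $(1-\tanh r)/2=1/(1+e^{2r})$ of its visual sphere. Therefore
\begin{equation}\label{packing}
\text{at most $1+e^{2r}$ boundary planes lie within distance $r$ of a point of $X$.}
\end{equation}
For $r=\frac14$, this allows at most two planes.

A lifted edge $e$ is the common perpendicular of two boundary planes, with outward unit normals $v,v'$. The vector $v+v'$ is $2\sinh(a_e/2)$ times the midpoint $o_e$ of $e$. For $x\in X$, put
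\[
h_e(x)=\sinh d(x,v^\perp)+\sinh d(x,v'^\perp)=-\langle x,v+v'\rangle=2\sinh(a_e/2)\cosh d(x,o_e).
\]
The last expression shows that $\log h_e$ is $1$-Lipschitz, and that the open subset $\{h_e<\frac14\}$ of $X$ is bounded. These subsets are pairwise disjoint, since a point in two of them would be within $\frac14$ of three boundary planes. So they cannot cover a connected unbounded set.

Let $g$ be a deck transformation corresponding to the geodesic. By the above, its axis contains a point $p$ with $h_e(p)\geq\frac14$ for all $e$. Let $U$ be the open ball of radius $t+1$ about $p$ in $X$. Then $gp\in U$, and $h_e\geq2\varepsilon$ on $U$ for all $e$, where $\varepsilon=e^{-t-1}/8$.

We count the tetrahedra that meet $U$. Let one of them have basis $v_1,\dots,v_4$ and contain the point $x=\sum t_iv_i$ of $U$. Put
\[
y_i=\sinh d(x,v_i^\perp)=-\langle x,v_i\rangle=-t_i+\sum_{j\neq i}t_j\cosh a_{ij}\geq0 .
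\]
Since $y_i+y_j\geq2\varepsilon$ for all $i\neq j$, we may assume that $y_1,y_2,y_3\geq\varepsilon$. From $\sum t_iy_i=-\langle x,x\rangle=1$ we get $t_1+t_2+t_3\leq1/\varepsilon$. With $\kappa=\cosh3$, the inequality $y_4\geq0$ then gives $t_4\leq\kappa/\varepsilon$. Hence $y_i\leq\kappa(1+\kappa)/\varepsilon$ for every $i$. So all four planes $v_i^\perp$ lie within a distance of $p$ that depends only on $t$. These planes determine the tetrahedron, so \eqref{packing} bounds the number of tetrahedra meeting $U$ by some $N(t)$.

The interior of $U$ is convex, and it stays connected when the edges are removed. So a tetrahedron $T$ containing $p$ is joined to $gT$ by a chain of at most $N(t)$ tetrahedra, each sharing a face with the next. Project this chain to $G_n$ and cancel all backtracking.
\end{proof}

\subsection{Convergence}

We can now prove the main result, which we restate with the products written in terms of $\Lambda$.

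\begin{mainagain}
We have
\[
\lim_{n\to\infty}\E[\sys(M_n)]=\sum_{i=1}^\infty e^{-\Lambda(l_{i-1})}\big(1-e^{-(\Lambda(l_i)-\Lambda(l_{i-1}))}\big)\,l_i<\infty.
\]
\end{mainagain}

\begin{proof}
Fix $t>0$ outside the discrete set $\{l_i\}$. We claim that, for $n$ large and on $E_n$,
\[
\sys(M_n)\leq t\iff\text{some cycle $c$ has }0<l(c)\leq t.
\]
A cycle as on the right has a switch and has length at most $e^{2t}$, by Lemma \ref{wordlemma}. Lemma \ref{compare}(a) then gives $0<l_M(c)<t$, so $\sys(M_n)\leq t$. Conversely, by Lemmas \ref{bounded} and \ref{sparse}(a), a closed geodesic of length at most $t$ is freely homotopic to a power of a cycle $c$. This cycle has $l_M(c)\leq t$, and it has a switch because it is not null-homotopic. So $l(c)$ is one of $l_1,l_2,\dots$, and $l(c)\leq t+o(1)$ by Lemma \ref{compare}(a). For large $n$ this forces $l(c)\leq t$, which proves the claim. Lemma \ref{count}(a) and (b) now give
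\begin{equation}\label{law}
\PP[\sys(M_n)>t]\longrightarrow e^{-\Lambda(t)}.
\end{equation}

Next we bound the tail. By Lemma \ref{compare}(b) and Lemma \ref{count}(a) and (c), uniformly for $3\leq k\leq m$,
\begin{equation}\label{tail}
\PP[\sys(M_n)>C_1k]\leq n^{-1+o(1)}+O(k2^{-k})=O(k2^{-k}),
\end{equation}
where we used $2^m=n^{o(1)}$.

Beyond this range a deterministic bound suffices. Whenever $M_n$ is hyperbolic, $\partial M_n$ is a closed hyperbolic surface. It is made of $4n$ triangles with $6n$ sides in all, so its Euler characteristic is at least $-2n$ and its area is at most $4\pi n$. If $s$ is its systole, it contains an embedded open disc of radius $s/2$, so $2\pi(\cosh(s/2)-1)\leq4\pi n$. Closed geodesics of the boundary are closed geodesics of $M_n$. Hence $\sys(M_n)\leq2\log(4n+2)$ for every gluing. With \eqref{tail}, this gives
\[
\int_{C_1m}^\infty\PP[\sys(M_n)>t]\,dt=O(m2^{-m}\log n)\longrightarrow0.
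\]

On $[0,C_1m]$, the estimate \eqref{tail} bounds $\PP[\sys(M_n)>t]$ by an exponentially decaying function of $t$ that does not depend on $n$. By \eqref{law} and dominated convergence,
\[
\E[\sys(M_n)]=\int_0^\infty\PP[\sys(M_n)>t]\,dt\longrightarrow\int_0^\infty e^{-\Lambda(t)}\,dt<\infty.
\]
In particular, the non-increasing step function $e^{-\Lambda}$ tends to $0$. It is thus the tail function of a random variable that equals $l_i$ with probability $e^{-\Lambda(l_{i-1})}-e^{-\Lambda(l_i)}$. The last integral is the mean of this variable, which is the series in the statement.
\end{proof}

\begin{thebibliography}{MWW04}

\bibitem[Bol80]{Bol} B. Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. 1 (1980), 311--316.

\bibitem[FGH22]{FGH} K. Feng, H. Ge and B. Hua, \emph{Combinatorial Ricci flows and the hyperbolization of a class of compact 3-manifolds}, Geom. Topol. 26 (2022); arXiv:2009.03731.

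\bibitem[FPS22]{FPS} D. Futer, J. S. Purcell and S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022); arXiv:1907.13502.

\bibitem[Kul97]{Kulpa} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly 104 (1997), 545--550.

\bibitem[LY18]{LY} F. Luo and T. Yang, \emph{Volume and rigidity of hyperbolic polyhedral 3-manifolds}, J. Topol. 11 (2018), 1--29.

\bibitem[MP19]{MP} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. 94 (2019), 869--889.

\bibitem[MWW04]{MWW} B. D. McKay, N. C. Wormald and B. Wysocka, \emph{Short cycles in random regular graphs}, Electron. J. Combin. 11 (2004), R66.

\bibitem[Pet17]{Petri} B. Petri, \emph{Random regular graphs and the systole of a random surface}, J. Topol. 10 (2017), 211--267.

\bibitem[PR22]{PR} B. Petri and J. Raimbault, \emph{A model for random three-manifolds}, Comment. Math. Helv. 97 (2022), 729--768.

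\bibitem[RS23]{RS0} A. Roig-Sanchis, \emph{The length spectrum of random hyperbolic 3-manifolds}, arXiv:2311.04785.

\bibitem[RS24]{RS} A. Roig-Sanchis, \emph{The systole of random hyperbolic 3-manifolds}, arXiv:2406.11783.

\bibitem[Uem26]{Uemura} S. Uemura, \emph{Local combinatorial criteria for geometric hyper-ideal triangulations via combinatorial Ricci flow}, arXiv:2609.34108.

\bibitem[Zha26]{Zhao} X. Zhao, \emph{Combinatorial Ricci flows and hyperbolic structures on a class of compact 3-manifolds with boundary}, arXiv:2601.15174.

\end{thebibliography}

\end{document}
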